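\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\begin{document}

\title{Conformal invariance of density isolines in three-dimensional Bose-Einstein condensates requires $\kappa=6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Schramm-Loewner evolution can describe, at large scales, the density isolines in a planar section of a homogeneous three-dimensional Gross-Pitaevskii field. Simulations have suggested a diffusivity $\kappa\approx3$ out of equilibrium and $\kappa=4$ after thermalization. We prove that if a conformally invariant scaling limit exists, it has $\kappa=6$, the value of critical percolation. For the thermal state on a grid the proof is nonperturbative. It holds at any temperature and coupling and for almost every chemical potential, it assumes no decay of correlations, and it shows that at most one value of the density can give conformal isolines. The same diffusivity is forced at any finite time of the nonlinear evolution from short-range correlated data, and in small-amplitude states of the spectrally truncated equation.
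\end{abstract}

\maketitle

Few exact statements are available about the geometry of strongly interacting fields. Conformal invariance is one source of them, because it reduces the statistics of a planar random curve to the diffusivity $\kappa$ of a Schramm-Loewner evolution (SLE) \cite{Schramm}. This number has been used to classify isolines in two-dimensional and quasigeostrophic turbulence \cite{Bernard}, in water waves \cite{Noseda}, and in living matter \cite{Andersen}. In these systems $\kappa$ is fitted over a finite range of scales, and theory must decide whether the fitted value labels a universality class.

Bose-Einstein condensates were brought into this discussion by Amette Estrada, Noseda, Cobelli, and Mininni \cite{Source}, who simulated the truncated Gross-Pitaevskii equation (GPE) in three-dimensional traps. In planar sections they found SLE behavior for all the density isolines examined, with $\kappa=3.12\pm0.18$ in decaying turbulence and $\kappa=3.76\pm0.26$ in thermal states. They judged $\kappa=6$ to be incompatible with their data. By analogy with the planar Gaussian free field \cite{SS}, they proposed that $\kappa$ tends to $4$ as the gas thermalizes.

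A different expectation comes from the extended Harris criterion, according to which rapidly decaying correlations leave isolines in the percolation class \cite{Weinrib}. This heuristic was recently applied to active nematics \cite{Redrouthu}. Its closest rigorous counterparts are decorrelation theorems for Gaussian fields whose covariance decays faster than $r^{-2}$ \cite{RV}. They do not apply to a condensate, which is non-Gaussian and gapless. Nor is the answer automatic in a section of a three-dimensional system: for the critical Ising model, simulations suggest $\kappa\approx5$ \cite{Saberi}.

In this letter we prove that $\kappa=6$ is the only possibility in the bulk of a gas described by the GPE,
\begin{equation}
i\hbar\,\partial_t\psi=-\frac{\hbar^2}{2m}\nabla^2\psi+g\rho\,\psi,\qquad \rho=|\psi|^2 .
\end{equation}
At finite temperature this equation needs a cutoff, and we consider the two usual ones. The truncated GPE retains the Fourier modes with $|{\bf k}|\le K$. The grid GPE uses finite differences on $\mathbb Z^3$, and has the Hamiltonian
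\begin{equation}
H=J\sum_{\langle xy\rangle}|\psi_x-\psi_y|^2+\sum_x\Big(\frac g2\rho_x^2-\mu\rho_x\Big),
\label{H}
\end{equation}
with $J,g>0$. Its thermal state is defined by the weight $e^{-H/T}$ in a box trap $\Lambda$, with $\psi=0$ outside, in the limit $\Lambda\uparrow\mathbb Z^3$. Both the normal and the condensed phases are included, with their thermal vortices.

For the truncated GPE we treat small-amplitude states. By this we mean that the density fluctuation is a stationary Gaussian field with a nonzero, bounded, isotropic spectrum $S(k)$ that vanishes for $k>K$. Such states describe Bogoliubov waves with random phases, in or out of equilibrium. They include the thermal state when $T\to0$ is taken before the infinite-volume limit. Indeed, at mean density $n$ and with $\psi=\sqrt n+u+iv$ up to a global phase, Laplace's method leaves the energy $\int[\hbar^2(|\nabla u|^2+|\nabla v|^2)/2m+2gnu^2]$. The fluctuation $2\sqrt n\,u$ then has $S(k)\propto(1+k^2\xi^2/2)^{-1}$, where $\xi^2=\hbar^2/(2mgn)$.

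We study the isolines at a level $\ell$ in the plane $x_3=0$, which we identify with $\mathbb C$. They separate high regions from low ones. On the grid we set $\sigma_x=1$ if $\rho_x>\ell$ and $\sigma_x=0$ otherwise, split each square into two triangles along the same diagonal, and interpolate $\sigma$ linearly. The isolines are the curves $\sigma=1/2$. They cross the same edges as those of the interpolated density.

Since the curves of interest are closed, we state conformal invariance for loops. An annulus is any bounded, doubly connected domain. A loop \emph{goes around} an annulus $A$ if it lies in $A$ and winds around its hole, and $E(A)$ is the event that some loop does so. The filling of a loop $\gamma$ is the complement of the unbounded component of $\mathbb C\setminus\gamma$, and its boundary is the outer boundary of $\gamma$. If $\gamma$ winds around $z$, then $D_z(\gamma)$ is the component of $z$ in $\mathbb C\setminus\gamma$. We say that the isolines have a \emph{conformal limit} if, shrunk by a factor $R\to\infty$, they converge in law (macroscopic loops being matched in the uniform distance) to an ensemble with the following properties.

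(i) Finitely many loops of diameter larger than $\varepsilon$ meet any bounded set. Every loop winds around some point. The loops winding around a given $z$ form a sequence along which the fillings and the domains $D_z$ decrease strictly, from the whole plane to $z$.

(ii) The law is M\"obius invariant and has the domain Markov property. That is, there are conformally invariant laws $P_D$ on loops in simply connected domains $D$ such that, given the outermost loop $\gamma$ that lies in a fixed polygon and winds around $z$, the loops in $D_z(\gamma)$ have law $P_{D_z(\gamma)}$.

(iii) Every event $E(A)$ has positive probability.

(iv) Outer boundaries are simple curves. Their intensity $\nu$ (the mean number in a given set of curves) is finite on curves of diameter larger than $\varepsilon$ in a bounded set.

The loop version of SLE, the whole-plane conformal loop ensemble CLE$_\kappa$ with $8/3<\kappa<8$, has these properties \cite{CLE,Sphere}. The intensity of its loops is a multiple of the SLE$_\kappa$ loop measure, which gives (iii) because SLE arcs follow any prescribed path with positive probability \cite{ACSW,MW}. Its measure $\nu$ is a multiple of the SLE loop measure with parameter $\min(\kappa,16/\kappa)$ \cite{ACSW}, so outer boundaries have dimension
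\begin{equation}
D_{\rm out}=1+\min(\kappa/8,\,2/\kappa).
\label{dim}
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{Suppose that the isolines at a level $\ell$ have a conformal limit in one of the following states.}

\emph{(a) The thermal state of the grid GPE, for any $J,g,T>0$ and any $\mu$ outside a set of zero Lebesgue measure that depends only on $J,g,T$.}

\emph{(b) The state reached at any fixed time by the grid GPE from uniformly bounded random data with a finite range of dependence, provided that the one-point probability densities of $\rho$ at that time are uniformly bounded near $\ell$.}

\emph{(c) A small-amplitude state of the truncated GPE.}

\emph{Then the outer boundaries have dimension $4/3$. In particular, if the limit is CLE$_\kappa$ then $\kappa=6$. In case (a), at most one level $\ell$ has a conformal limit.}
\medskip

The proof passes through one property of the limit. Let $B_0$ and $B_4$ be the unit discs centered at $0$ and $4$.

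(I) For any annulus $A\subset B_0$, the event $E(A)$ is independent of the family of events $E(A')$ with $A'\subset B_4$.

We first show that (I) forces $D_{\rm out}=4/3$, and then verify (I) in each state. The first part relies on a theorem of Werner \cite{Werner}. Up to a factor, there is only one nonzero measure on simple loops that is finite as in (iv) and is preserved by all conformal maps between simply connected domains, and its loops have dimension $4/3$. Werner showed that percolation produces this measure. We show that independence of two distant discs is enough to produce it.

By M\"obius invariance, (I) gives a constant $M$ with the following property. For any disc $B$, the annulus events in $B$ are independent of $E(A)$ whenever $A$ lies outside the concentric disc $MB$. These events determine all the outer boundaries in $B$. To see this, take a closed polygon $Q\subset B$, and intersect all open polygons $W$ with $Q\subset W\subset B$ for which $E(W\setminus Q)$ occurs. The result is the filling of the innermost loop surrounding $Q$. By (i) every loop in $B$ is obtained in this way, and polygons with rational vertices suffice.

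Now let $D$ be a bounded simply connected domain that contains the closure of $MB$, and let $z$ be the center of $B$. Exhaust $D$ by polygons $W_j\supset\overline{MB}$ with $\overline{W_j}\subset W_{j+1}$. Condition on $E(W_{j+1}\setminus\overline{W_j})$, which has positive probability. This does not change the law of the outer boundaries in $B$. On the other hand, the event says exactly that the outermost loop $\gamma$ in $W_{j+1}$ winding around $z$ avoids $\overline{W_j}$. By (ii), the conditional law is therefore a mixture of laws $P_{D'}$ with $W_j\subset D'\subset D$.

As $j\to\infty$, the Riemann maps onto these domains, normalized at $z$, converge locally uniformly to the map onto $D$, by Carath\'eodory's theorem. Let $u\ge0$ be a function of curves, continuous in the Hausdorff distance, that vanishes unless the curve has diameter at least $\varepsilon$ and lies in a fixed compact subset of $B$. Let $X$ be the sum of $u$ over outer boundaries. By local finiteness and dominated convergence, $e^{-X}$ has the same mean in the plane and under $P_D$. Writing $\nu_D$ for the intensity under $P_D$, we get
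\begin{equation}
\nu=\nu_D\ \text{ on curves in }B,\quad\text{whenever }\overline{MB}\subset D.
\label{local}
\end{equation}

We next extend this local invariance to all conformal maps, using an approximation scheme from complex analysis \cite{AL}. Say that $\phi$ preserves $\nu$ on a simply connected set $O$ if it carries $\nu$, restricted to curves in $O$, to $\nu$ restricted to curves in $\phi(O)$. This property is stable under composition. By (iv) and dominated convergence, it is also stable under locally uniform convergence to a conformal map.

Let $p$ be a polynomial and $B$ a disc centered at the origin. For small $|t|$, the map $z+tp(z)$ is injective on $D=3MB$, sends $B$ into $2B$, and sends $D$ onto a domain containing $\overline{2MB}$. Equation~(\ref{local}) in both domains, with the conformal invariance of $\nu_D$, shows that this map preserves $\nu$ on $B$.

Let $\phi$ be conformal on the unit disc $\mathbb D$, with $\phi(0)=0$ and $\phi'(0)=1$. The maps $\phi_t(z)=\phi(tz)/t$ join the identity to $\phi$. They are the flow of the vector fields $(\partial_t\phi_t)\circ\phi_t^{-1}$, which are holomorphic on $\phi_t(\mathbb D)$. Fix $r<r'<1$. By Runge's theorem and compactness, these fields can be approximated uniformly on $\phi_t(r'\overline{\mathbb D})$ by polynomials that are piecewise constant in $t$. By Gr\"onwall's inequality the approximate flows converge to $\phi$ on $r\mathbb D$. Each of them is in turn a limit of Euler steps $z+tp(z)$, with all iterates in a fixed disc.

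Hence $\phi$ preserves $\nu$ on $r\mathbb D$, and so on $\mathbb D$. Any conformal map between simply connected domains is composed of such maps, their inverses, and affine maps. Werner's theorem now gives $D_{\rm out}=4/3$. For $8/3<\kappa<8$, Eq.~(\ref{dim}) then leaves only $\kappa=6$.

To verify (I) we reduce it to monotone events. Let $E_R(A)$ be the event that an isoline goes around $RA$. Take rational polygonal annuli $A^j\uparrow A$ with closures in $A$. In a coupling that realizes the scaling limit,
\[
1_{E(A^j)}\le\liminf_R1_{E_R(A^j)}\le\limsup_R1_{E_R(A^j)}\le1_{E(A)},
\]
and $E(A^j)\uparrow E(A)$. It is thus enough to prove, for rational polygonal annuli and along one sequence of scales, that $E_R(A)$ decorrelates from finite intersections of events $E_R(A')$.

Let $O_+$ and $O_-$ be the events that a high or a low circuit goes around $RA$. Then $E_R(A)=O_+\cap O_-$, because a high and a low circuit are separated by an isoline, and an isoline has one circuit on each side. (In case (c), $\ell$ is almost surely a regular value by Bulinskaya's lemma.) An intersection of events $E_R$ therefore has the form $I\cap I'$, with $I$ increasing in $\rho$ and $I'$ decreasing. Its indicator is $1_I-1_{I\setminus I'}$, a difference of increasing functions. So (I) follows if, along one sequence $R\to\infty$,
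\begin{equation}
\Cov(F,G)\to0 .
\label{goal}
\end{equation}
Here $F$ and $G$ are any finite unions and intersections of events $O_+$ and complements of events $O_-$, for rational annuli in $B_0$ and $B_4$ respectively. There are countably many such choices. We identify events with their indicators, and write $C$ for constants independent of $R$.

Why should Eq.~(\ref{goal}) hold in a condensate, with no information on the decay of correlations? The idea is to compare two responses. Shifting the level by much less than $1/R$ barely affects an event in the section. Shifting $\mu$ acts on the whole three-dimensional bulk, and yet it can move the level at which the event switches by only a bounded amount. The event is therefore too weakly coupled to the bulk to influence a distant region.

We begin case (a) with monotonicity. Integrating out the phases leaves single-site factors times the partition function of an XY model with couplings $2J\sqrt{\rho_x\rho_y}/T$. By Ginibre's inequalities \cite{Ginibre}, the logarithm of this partition function has nonnegative first and second derivatives in the couplings. The logarithm of the probability density of $\rho$ thus has nonnegative mixed derivatives, which is the Fortuin-Kasteleyn-Ginibre lattice condition. We use its standard consequences \cite{FKG}. Increasing functions are positively correlated. The signs $\sigma$ on any finite set also satisfy the lattice condition. The conditional mean of an increasing function, given $\rho_y$ or given finitely many signs, is increasing. Finally, the law of $\rho$ increases with $\Lambda$.

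For a finite set $U$, let $\mathcal D=\sum_{x\in U}\rho_x\partial_{\rho_x}$ at fixed phases, and let $\mathcal W=\mathcal DH/T-|U|$. Integration by parts gives $\langle\mathcal DX\rangle=\langle X\mathcal W\rangle$. Take $X=1$, and let $U$ be the site where $\langle\rho_x^2\rangle$ has its largest value $b^2$. Then $gb^2\le T+(|\mu|+6J)b$, so second moments are bounded uniformly in $\Lambda$. By monotonicity the limit $\Lambda\uparrow\mathbb Z^3$ exists, does not depend on how $\Lambda$ grows, and has all the lattice symmetries. The correlation inequalities that we use pass to this limit. Taking instead $X=\mathcal W$ gives
\[
\langle\mathcal W^2\rangle=\langle\mathcal D^2H\rangle/T\le C|U|,
\]
since $\mathcal D^2H$ is a sum of $O(|U|)$ terms, each at most quadratic in $\rho$.

The event $F$ is an increasing function of the signs on a set $U$ of $O(R^2)$ sites, and we may assume that it is not constant. Keep this function fixed and vary the level. There is a threshold $\Theta$ such that $F$ occurs exactly when $\Theta>\ell$; similar variables are used for Gaussian fields in Ref.~\cite{MRV}. The threshold is increasing in $\rho$ and homogeneous of degree one. Since $\mathcal D$ generates dilations of $\rho$ on $U$, the derivative of $P(\Theta>\ell)$ with respect to $\log\ell$ is at most $\langle\mathcal W^2\rangle^{1/2}$ in absolute value. Thus
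\begin{equation}
P(\ell<\Theta\le\ell e^{s})\le CsR,
\label{window}
\end{equation}
a bound of the type introduced in Ref.~\cite{CCFS}. The same argument for one site shows that $\rho_y$ has no atoms.

Set $\Xi=\Theta/(1+\Theta)$ and $\Xi_\ell=\ell/(1+\ell)$. For $0<\varepsilon\le1$ and large $R$, Eq.~(\ref{window}) shows that $F$ differs from the ramp $\tilde F=\min\{1,(R/\varepsilon)(\Xi-\Xi_\ell)_+\}$ with probability at most $C\varepsilon$. Moreover, $(R/\varepsilon)\Xi-\tilde F$ is increasing. For every increasing event $X$ we obtain
\begin{equation}
\Cov(F,X)\le C\varepsilon+\frac R\varepsilon\Cov(\Xi,X).
\label{ramp}
\end{equation}

The response of the threshold to the bulk density is
\[
\chi_F=\sum_{y\in\mathbb Z^3}\Cov(\Xi,\rho_y).
\]
Its terms are nonnegative, and in a finite box the sum equals $T\,\partial_\mu\langle\Xi\rangle$. Since $0\le\Xi\le1$, Fatou's lemma gives the sum rule
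\begin{equation}
\int_{-\infty}^{\infty}\chi_F\,d\mu\le T,
\label{sumrule}
\end{equation}
for every $R$ and with no reference to $\ell$. List the choices of $F$ as $F_1,F_2,\dots$. By Fatou's lemma again, $\liminf_R\sum_j2^{-j}\chi_{F_j}$ is finite for almost every $\mu$, with $R$ running over the integers. This defines the exceptional set in the theorem. From now on $\mu$ lies outside it, and $R$ follows a sequence along which every $\chi_{F_j}$ stays bounded.

We also need to pass from signs to densities. Let $c_0=\frac12\langle|\rho_y-\langle\rho_y\rangle|\rangle>0$. For a step function $h=1_{\rho_y>t}$ with mean $p$, we have $\Cov(h,\sigma_y)\le p(1-p)$. We also have $\Cov(h,\rho_y)\ge c_0\,p(1-p)$, because the conditional means of $\rho_y$ above and below $t$ differ by at least $c_0$. The conditional mean of $\Xi$ given $\rho_y$ is increasing, so up to a constant it is a positive mixture of step functions. Hence
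\begin{equation}
\Cov(\Xi,\sigma_y)\le c_0^{-1}\Cov(\Xi,\rho_y).
\label{signs}
\end{equation}

The next tool is the inequality of O'Donnell, Saks, Schramm, and Servedio, as extended to laws with the lattice condition by Duminil-Copin, Raoufi, and Tassion \cite{OSSS}. We use the two-function form stated in Ref.~\cite{Hutchcroft}. Suppose that an algorithm decides $G$ by reading signs one at a time, and reads $\sigma_y$ with probability $\delta_y$. Then every increasing function $X$ of the signs with values in $[0,1]$ satisfies
\begin{equation}
\Cov(X,G)\le\sum_y\delta_y\Cov(X,\sigma_y).
\label{osss}
\end{equation}
Taking for $X$ the conditional mean of $\Xi$ given the signs that may be read, we see that Eq.~(\ref{osss}) also holds for $X=\Xi$. Apply it to each translate $\tau_xG$, use Eq.~(\ref{signs}), and sum over $x$:
\begin{equation}
\sum_{x\in\mathbb Z^3}\Cov(\Xi,\tau_xG)\le C N\chi_F,\qquad N=\sum_y\delta_y .
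\label{bulk}
\end{equation}

To decide $G$, cut each of its annuli along a path joining the two boundaries. Within the annulus, explore all the high and low clusters that meet the cut. Any circuit meets the cut, so this determines the events $O_\pm$. Let $\pi(r)$ be the probability that the planar cluster of a given site reaches distance $r$. By (i), a closed isoline surrounds the site with probability tending to one, so $\pi(r)\to0$. A site farther than $r+C$ from the cuts is read only if it is adjacent to such a large cluster. Therefore $N\le CrR+CR^2\pi(r)$ for every $r\ge1$, and $N=o(R^2)$.

Equation~(\ref{bulk}) controls an average over three-dimensional translations, whereas we need the single term $x=0$. Reflection positivity \cite{FILS} supplies the missing regularity, much as in the gradient estimates of Ref.~\cite{ADC}. Put $\Gamma(x)=\Cov(F,\tau_xG)$, and let
\[
v_1=e_1,\qquad v_2=e_1+e_2,\qquad v_3=e_1+e_3 .
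\]
Let $v$ be one of these vectors. For large $R$ there is an integer $a$ such that $F$ depends only on sites with $y\cdot v\le a$, and $G$ only on sites with $y\cdot v\ge a+R$, because $4-2\sqrt2>1$.

The reflection $\theta$ in the plane $y\cdot v=a$ preserves the grid, and no bond jumps over this plane. In a symmetric box, the two sides are independent mirror copies given $\psi$ on the plane. Hence $(X,Y)=\Cov(\theta X,Y)$ is a positive semidefinite form on functions of the half-space $y\cdot v\ge a$, with $(X,X)\le\Var X$. In infinite volume, translation by $v$ is a symmetric operator $\mathsf T$ for this form. It is a contraction, by iteration of the Cauchy-Schwarz inequality \cite{FILS}. With $j=\lfloor R/4\rfloor$ and $x\cdot v\ge0$,
\[
\Gamma(x+2v)-\Gamma(x)=\big(\theta F,\ \mathsf T^{2j}(\mathsf T^2-1)\,\tau_{x-2jv}G\big).
\]
Since $t^j(1-t)\le1/j$ on $[0,1]$, it follows that
\begin{equation}
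|\Gamma(x+2v)-\Gamma(x)|\le C/R .
\label{gradient}
\end{equation}

Consider the points $x=2\sum_in_iv_i$ with integers $0\le n_i\le\varepsilon R$. There are at least $(\varepsilon R)^3$ of them, and all satisfy $x\cdot v_i\ge0$. By Eq.~(\ref{gradient}), $\Gamma(0)\le\Gamma(x)+C\varepsilon$ at each one. Averaging over these points and using Eqs.~(\ref{ramp}) and (\ref{bulk}), we find
\[
0\le\Gamma(0)\le C\varepsilon+\frac R\varepsilon\,\frac{CN\chi_F}{(\varepsilon R)^3}.
\]
Optimizing over $\varepsilon$ gives the main estimate,
\begin{equation}
0\le\Cov(F,G)\le C\left(\frac{N\chi_F}{R^2}\right)^{1/5}.
\label{main}
\end{equation}
As $\chi_F$ is bounded and $N=o(R^2)$, this proves Eq.~(\ref{goal}) in case (a).

The same tools single out one level. Suppose that two levels $\ell<\ell'$ both have conformal limits. Take a square annulus $A$ centered at the origin, and let $F=O_+$ at level $\ell$. Decide $F$ by cutting along a ray with a uniformly random direction. Then $\delta_y\le Cr/R+C\pi(r)$ for all $y$ and $r\ge1$. Equations~(\ref{signs}) and (\ref{osss}) give $\Cov(\Xi,F)\le C\chi_F\max_y\delta_y\to0$. However,
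\[
\Cov(\Xi,F)\ge(\Xi_{\ell'}-\Xi_\ell)\,P(\Theta\le\ell)\,P(\Theta>\ell'),
\]
and both probabilities stay away from zero by (iii). Indeed, an $\ell'$-isoline going around $RA$ forces $\Theta>\ell'$. An $\ell$-isoline running from the hole of $RA$ to its exterior forces $\Theta\le\ell$, and (iii) provides one when applied to a thin annulus that crosses $A$. This is a contradiction.

We now turn to the evolution out of equilibrium, case (b), where a propagation bound suffices. Set $\hbar=1$. The equation of motion gives $\partial_t|\psi_x|\le J\sum_{y\sim x}|\psi_y|$. If $|\psi|\le b_0$ initially, then $|\psi|\le b_t=b_0e^{6Jt}$ up to time $t$. For two such solutions, $d_x=|\psi_x-\psi'_x|$ obeys $\dot d_x\le3gb_t^2d_x+J\sum_{y\sim x}d_y$ on this time interval. If the initial data agree within $j$ lattice steps of $x$, iteration yields
\[
d_x(t)\le2b_0\,e^{3gb_t^2t}\sum_{k\ge j}\frac{(6Jt)^k}{k!}.
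\]
For each of the discs $RB_0$ and $RB_4$, set the initial data to zero at distances larger than $R/2$ from the disc. For large $R$ the two modified solutions are independent, and each reproduces $\rho$ in its own disc within $e^{-R}$. A sign can change only where $|\rho_x-\ell|\le e^{-R}$, and such a site exists with probability at most $CR^2e^{-R}$. This proves Eq.~(\ref{goal}), for arbitrarily strong nonlinearity and with or without vortices.

Finally we consider the truncated GPE, case (c). Even in the thermal state, the sharp cutoff produces an oscillating $r^{-2}$ tail in the covariance, just outside the range of Ref.~\cite{RV}, so we argue in Fourier space. The density fluctuation $f$ in the section has covariance $c(x)=\int s(q)e^{iq\cdot x}d^2q$, where up to normalization
\[
s(q)=\int S\Big(\sqrt{q^2+k_3^2}\Big)dk_3=\int_{q^2}^{K^2}\frac{S(\sqrt y)\,dy}{\sqrt{y-q^2}} .
\]
This function is continuous and compactly supported, and $0<s(0)<\infty$. The analogy with the planar free field, which has $s\propto q^{-2}$, already fails here.

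Let $X$ and $Y$ be bounded, smooth, increasing functions of finitely many values $f(x_i)$, on two sets at distance at least $R$. Define the random positive measure
\[
m_X=\sum_i\delta_{x_i}\,\mathbb E'\big[\partial_iX(\sqrt t\,f+\sqrt{1-t}\,f')\big].
\]
Here $t$ is uniform in $[0,1]$, and $\mathbb E'$ averages over an independent copy $f'$. The Gaussian interpolation formula \cite{HPS} reads
\begin{align}
\Cov(X,Y)&=\mathbb E\iint c(x-y)\,m_X(dx)\,m_Y(dy)\nonumber\\
&=\mathbb E\int s\,\hat m_X\overline{\hat m_Y}\,d^2q ,
\label{interp}
\end{align}
and likewise $\Var X=\mathbb E\int s|\hat m_X|^2d^2q$.

Let $w(q)=(1-|q_1|/\beta)_+(1-|q_2|/\beta)_+$, with $\beta$ so small that $s\ge s(0)/2$ on the support of $w$. Both $\hat w$ and $m_X$ are nonnegative. Writing the integrals in real space therefore shows that $\int w(q-q_0)|\hat m_X|^2\le\int w|\hat m_X|^2$ for every $q_0$, an observation due to Wiener \cite{Shapiro}. The translates of $w$ by $\beta\mathbb Z^2$ sum to one. So for any function $e(q)$,
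\begin{equation}
\mathbb E\int|e|\,|\hat m_X|^2d^2q\le\frac{2\|e\|}{s(0)}\Var X,
\label{wiener}
\end{equation}
where $\|e\|$ is the sum of the suprema of $|e|$ over the supports of these translates.

Choose a probability density $\vartheta$ whose Fourier transform vanishes outside the unit disc, and set $\vartheta_R(q)=R^2\vartheta(Rq)$. Then $s*\vartheta_R$ is the spectrum of a kernel that vanishes at distances of $R$ or more. We may thus replace $s$ by $s-s*\vartheta_R$ in Eq.~(\ref{interp}). The Cauchy-Schwarz inequality and Eq.~(\ref{wiener}) give
\begin{equation}
|\Cov(X,Y)|\le\frac{2\|s-s*\vartheta_R\|}{s(0)}\sqrt{\Var X\,\Var Y}.
\label{gauss}
\end{equation}
The prefactor tends to zero, because $\|s-s(\cdot-p)\|$ is bounded and vanishes as $p\to0$.

It remains to pass to events. The event $O_+$ is decided by the supremum over circuits of $\min f$, and $O_-$ by the infimum over circuits of $\max f$. Both quantities are increasing and continuous in the uniform norm. Hence $F$ and $G$ are bounded pointwise limits of continuous increasing functionals. Linear interpolation of $f$ on a fine mesh, followed by smoothing, approximates these by functions to which Eq.~(\ref{gauss}) applies. This proves Eq.~(\ref{goal}) and completes the proof of the theorem.

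We showed that percolation is the only conformal class available to density isolines in these states. Compared with the picture drawn from simulations \cite{Source}: (1) A scaling limit with $\kappa=4$ is excluded for the thermalized gas, at any temperature and almost every $\mu$ on the grid, and in the low-temperature limit of the truncated equation. (2) A value $\kappa\approx3$ cannot be the large-scale exponent at any fixed time of the evolution in case (b). (3) In the thermal bulk, conformal invariance selects at most one density, instead of holding for all of them. At that density, SLE isolines must have dimension $7/4$ and outer boundaries of dimension $4/3$, which simulations in large box traps can test.

The theorem has limits. It identifies the conformal limit but does not prove that one exists, as is known for independent percolation on the triangular lattice \cite{Smirnov}. The exceptional values of $\mu$ may include the condensation point. The truncated equation at finite amplitude is not covered, and neither is a turbulent inertial range that widens together with $R$. The theorem also does not contradict the measurements of Ref.~\cite{Source}, which were made in traps and over a finite range of scales. A possible interpretation, which we have not proved, is that each isoline in a trap lies where its level is locally critical. It would then be a gradient percolation front \cite{Gradient}, rough at small scales and smooth at large ones. This would explain why all the levels look alike, and why the apparent dimension falls between $1$ and $7/4$.

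Parts of the argument extend beyond the GPE. Case (c) makes no use of the dispersion relation, so it applies to sections of any three-dimensional system of Gaussian waves with a bounded, isotropic, band-limited spectrum, including weakly nonlinear 4-wave systems in the random-phase approximation. The step from (I) to $\kappa=6$ does not refer to any model. A conformal limit with another diffusivity, as proposed for surface waves and quasigeostrophic turbulence, therefore requires the isolines in distant regions to remain correlated at arbitrarily large scales. Measuring that correlation offers a test of the universality class that is independent of any fit to the Loewner driving function.

\begin{thebibliography}{99}
\bibitem{Schramm} O. Schramm, Israel J. Math. \textbf{118}, 221 (2000).
\bibitem{Bernard} D. Bernard, G. Boffetta, A. Celani, and G. Falkovich, Nat. Phys. \textbf{2}, 124 (2006); Phys. Rev. Lett. \textbf{98}, 024501 (2007).
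\bibitem{Noseda} M. Noseda and P. J. Cobelli, Phys. Rev. Lett. \textbf{132}, 094001 (2024).
\bibitem{Andersen} B. H. Andersen \emph{et al.}, Nat. Phys. \textbf{21}, 618 (2025).
\bibitem{Source} J. Amette Estrada, M. Noseda, P. J. Cobelli, and P. D. Mininni, arXiv:2406.00167.
\bibitem{SS} O. Schramm and S. Sheffield, Acta Math. \textbf{202}, 21 (2009).
\bibitem{Weinrib} A. B. Harris, J. Phys. C \textbf{7}, 1671 (1974); A. Weinrib, Phys. Rev. B \textbf{29}, 387 (1984).
\bibitem{Redrouthu} R. Redrouthu, arXiv:2604.16473.
\bibitem{RV} A. Rivera and H. Vanneuville, arXiv:1711.05009; S. Muirhead and H. Vanneuville, arXiv:1806.11545.
\bibitem{Saberi} A. A. Saberi and H. Dashti-Naserabadi, arXiv:1012.1485.
\bibitem{CLE} S. Sheffield, Duke Math. J. \textbf{147}, 79 (2009); S. Sheffield and W. Werner, Ann. Math. \textbf{176}, 1827 (2012).
\bibitem{Sphere} A. Kemppainen and W. Werner, arXiv:1402.2433; E. Gwynne, J. Miller, and W. Qian, arXiv:1811.00514.
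\bibitem{ACSW} M. Ang, G. Cai, X. Sun, and B. Wu, arXiv:2409.16547, Theorems 1.1 and 1.2; D. Zhan, Probab. Theory Relat. Fields \textbf{179}, 345 (2021).
\bibitem{MW} J. Miller and H. Wu, Probab. Theory Relat. Fields \textbf{167}, 45 (2017).
\bibitem{Werner} W. Werner, J. Am. Math. Soc. \textbf{21}, 137 (2008), Theorem 1 and Proposition 3.
\bibitem{AL} E. Anders\'en and L. Lempert, Invent. Math. \textbf{110}, 371 (1992); F. Forstneri\v c and J.-P. Rosay, Invent. Math. \textbf{112}, 323 (1993).
\bibitem{Ginibre} J. Ginibre, Commun. Math. Phys. \textbf{16}, 310 (1970).
\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Commun. Math. Phys. \textbf{22}, 89 (1971); S. Karlin and Y. Rinott, J. Multivar. Anal. \textbf{10}, 467 (1980).
\bibitem{MRV} S. Muirhead, A. Rivera, and H. Vanneuville, with L. K\"ohler-Schindler, arXiv:2010.11770.
\bibitem{CCFS} J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer, Phys. Rev. Lett. \textbf{57}, 2999 (1986).
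\bibitem{OSSS} R. O'Donnell, M. Saks, O. Schramm, and R. A. Servedio, in \emph{Proc. 46th IEEE FOCS} (2005), p. 31; H. Duminil-Copin, A. Raoufi, and V. Tassion, Ann. Math. \textbf{189}, 75 (2019).
\bibitem{Hutchcroft} T. Hutchcroft, arXiv:1901.10363, Sec. 2.3.
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. \textbf{62}, 1 (1978).
\bibitem{ADC} M. Aizenman and H. Duminil-Copin, Ann. Math. \textbf{194}, 163 (2021).
\bibitem{HPS} C. Houdr\'e, V. P\'erez-Abreu, and D. Surgailis, J. Fourier Anal. Appl. \textbf{4}, 651 (1998).
\bibitem{Shapiro} H. S. Shapiro, Q. J. Math. \textbf{26}, 9 (1975).
\bibitem{Smirnov} S. Smirnov, C. R. Acad. Sci. Paris \textbf{333}, 239 (2001); F. Camia and C. M. Newman, Commun. Math. Phys. \textbf{268}, 1 (2006).
\bibitem{Gradient} B. Sapoval, M. Rosso, and J.-F. Gouyet, J. Phys. Lett. \textbf{46}, 149 (1985); P. Nolin, Ann. Probab. \textbf{36}, 1748 (2008).
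\end{thebibliography}

\end{document}
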